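# Threshold saturation over $\mathbb F_q$ by two telescoping sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyu and He proved threshold saturation for spatially coupled LDPC ensembles over any finite field, on general $q$-ary memoryless symmetric channels. We give a short, self-contained proof of their theorem at full strength. The potential is never differentiated: two telescoping sums along a fixed point on the half-line replace the Taylor expansion and Hessian estimates of earlier proofs. The argument also weakens the hypothesis on the edge-spreading law and removes the check degree from the constant in the sufficient coupling width.

## 1. Introduction

Kudekar, Richardson and Urbanke proved threshold saturation for the erasure channel [2] and for binary memoryless symmetric channels [3]. Yedla, Jian, Nguyen and Pfister [4] gave a simpler proof for scalar recursions using a potential function. Kumar, Young, Macris and Pfister [5] extended it to binary symmetric channels with general outputs, and Kasai [8] uses the same scheme for MacKay–Neal codes. The best result we know over $\mathbb F_q$ is that of Lyu and He [1], stated below as Theorem A.

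The proof in [1] follows [5]. It builds a truncated auxiliary system with a copied boundary, shifts its fixed point, and expands a coupled potential to second order. It must then control a boundary term in the first variation and three sums in the second. Its supporting theory uses Strassen's theorem and Wasserstein distances.

Our proof rests on one inequality: the form $\langle x,y\rangle=H(x\circledast y)$ is nonnegative on pairs of increasing differences. We run the unmodified recursion on a half-line. This gives increasing messages $x_i$, with check outputs $y_i$, whose limit $a$ is an uncoupled fixed point. The positive term of the potential $U(a)$ is at most an upper Riemann sum for $d_l\int\langle x,dy\rangle$. The subtracted term is at least the corresponding lower sum. Hence
$$U(a)\le d_l\sum_i\langle x_{i+1}-x_i,\;y_{i+1}-y_i\rangle .$$
The right side is small because edge spreading makes every step small.

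**Credit.** Integrating along a monotone spatial profile is an idea of Kudekar, Richardson and Urbanke [6] for scalar systems. Kasai [7] proves an endpoint identity of this kind for finite-dimensional messages in continuous space and applies it on a half-line. Our contribution is to replace this integration by two order inequalities (Lemma 3). They hold directly on the lattice, for measure-valued messages and dependent offsets, so no continuum approximation is needed. That the largest window weight governs the scalar bound is remarked in [4]. Our converse keeps the outline of [5, 1], with Lemma 3 in place of the derivative formula. The facts in Section 3 are known [1, 5, 9, 10], and we prove them directly.

No result of [1] is used. Its distance and concentration theorems are separate results and are not treated here.

## 2. Definitions and results

### Channels

Fix a prime power $q$ and degrees $l=d_l\ge2$, $r=d_r\ge2$. Let $S$ be the simplex of probability vectors on $\mathbb F_q$. Let $\mathcal X$ be the set of Borel probability measures on $S$ invariant under the coordinate permutations $k\mapsto\lambda k+\mu$, $\lambda\ne0$. In the weak topology, $\mathcal X$ is compact and metrizable.

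A $q$-ary memoryless symmetric channel is represented by the law $x\in\mathcal X$ of its posterior vector under uniform input. The perfect channel $\Delta_\infty$ is uniform on the vertices of $S$. The useless channel $\Delta_0$ is the point mass at the centre.

Write $x[\phi]=\int\phi\,dx$. Invariance gives $x[u_k]=1/q$. Extend each continuous $\phi$ on $S$ to $\mathbb R_+^q$ by $\phi(tu)=t\phi(u)$ for $t\geq 0$; this preserves continuity and concavity. The variable-node and check-node operations are
$$(x\circledast y)[\phi]=q\iint\phi(uv)\,x(du)\,y(dv),\qquad (x\boxplus y)[\phi]=\iint\phi(u*v)\,x(du)\,y(dv),\tag{1}$$
where $uv$ is the coordinatewise product and $u*v$ is convolution over $(\mathbb F_q,+)$. The entropy and Bhattacharyya parameter are $H(x)=x[\phi_H]$ and $B(x)=x[\phi_B]=q\,x[\sqrt{u_0u_1}]$, where
$$\phi_H(u)=-\sum_k u_k\log u_k,\qquad \phi_B(u)=\frac1{q-1}\sum_{j\ne k}\sqrt{u_ju_k}\qquad(u\in S).$$

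In [1] the same channel is denoted by $qu_0\,x(du)$, the law of the posterior given input $0$, and $x$ is called its reference measure. The operations agree. Indeed, replacing $\phi$ by $qu_0\phi$ on $S$ turns the right sides of (1) into the integrals of $\phi\big(uv/(u\cdot v)\big)$ and $\phi(u*v)$ against $qu_0x(du)\,qv_0y(dv)$, which are the definitions in [1]. For the second, the $q$ terms of $(u*v)_0=\sum_ku_kv_{-k}$ contribute equally by translation invariance.

### The uncoupled system

For a channel $c\in\mathcal X$, put
$$g(x)=x^{\boxplus(r-1)},\qquad T(x)=c\circledast g(x)^{\circledast(l-1)},$$
$$A(x)=H(g(x))-\tfrac{r-1}{r}H(x^{\boxplus r}),\qquad U(x;c)=lA(x)-H\big(c\circledast g(x)^{\circledast l}\big).$$
Let $\mathcal F(c)$ be the set of fixed points of $T$ other than $\Delta_\infty$. The energy gap is $\Delta E(c)=\inf_{a\in\mathcal F(c)}U(a;c)$, with $\inf\varnothing=+\infty$. Call $c$ *stable* if $l\ge3$, or if $l=2$ and $(r-1)B(c)<1$.

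Let $(c_h)_{0\le h\le\log q}$ be a family ordered by degradation with $H(c_h)=h$, and set
$$h^{\rm FP}=\sup\{h:\Delta E(c_h)>0\}.$$

### The coupled system

Let $J=(J_1,\dots,J_l)$ be an exchangeable random vector in $\{0,\dots,w-1\}^l$ with law $\pi_w$. In the *standard* ensemble, the $J_p$ are independent and uniform. In the *improved* ensemble, $w\ge l$ and $J$ is a uniform tuple of distinct offsets.

A *profile* is a sequence $\mathbf x=(x_i)_{i\in\mathbb Z}$ in $\mathcal X$. We always write $y_i=g(x_i)$. For a set $\Lambda\subseteq\mathbb Z$ of transmitted positions, density evolution is
$$(T_\Lambda\mathbf x)_i=\mathbb E\,m_{i-J_1},\qquad m_j=\begin{cases}c\circledast y_{j+J_2}\circledast\cdots\circledast y_{j+J_l},&j\in\Lambda,\\ \Delta_\infty,&j\notin\Lambda.\end{cases}\tag{2}$$
The terminated chain of [1] is $T_N:=T_{\{1,\dots,N\}}$ with $N=2L$. This map reads only the coordinates $1,\dots,K$, where $K=N+w-1$, and outputs $\Delta_\infty$ at all other coordinates.

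The chain *decodes* if the constant profile $\Delta_\infty$ is the only fixed point of $T_N$. As shown in Section 3, this is equivalent to the convergence of density evolution from $\Delta_0$ to $\Delta_\infty$. Let $h^{\rm BP}(w,N)$ be the supremum of the $h$ for which the chain decodes at $c=c_h$. Finally, put
$$\eta_w=\min_{s\ge1}d_{\rm TV}\big(\pi_w,\operatorname{Law}(J_1+s,J_2,\dots,J_l)\big),\qquad C=l(r-1)\big(l(r-1)-1\big)\log q .$$

**Theorem A** (Lyu–He [1, Theorem V.4, Lemmas V.5 and V.6]).

1. *If $h<h^{\rm FP}$, then $\Delta E(c_h)>0$. If moreover $\frac12C\eta_w<\Delta E(c_h)$, the chain decodes at $c_h$ for every $N$.*
2. *If $c_{h^{\rm FP}}$ is stable and $h>h^{\rm FP}$, then for each fixed $w$ the chain fails to decode at $c_h$ for all large $N$.*
3. *The threshold $h^{\rm BP}(w,N)$ is nonincreasing in $N$. Suppose that $c_{h^{\rm FP}}$ is stable or that $h^{\rm FP}=\log q$. If $\eta_w\to0$, then*
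$$\lim_{w\to\infty}\lim_{N\to\infty}h^{\rm BP}(w,N)=h^{\rm FP}.$$
*This limit holds for the standard and improved ensembles whenever $l\ge3$.*

### What is new

The main contribution is the proof. It also gives a sharper statement. Let
$$\alpha_w=\mathbb E\max_k\Pr(J_1=k\mid J_2,\dots,J_l)$$
be the best probability of guessing one offset from the others.

**Theorem B.** *Let $c\in\mathcal X$. If the chain fails to decode for some $N$, then some $a\in\mathcal F(c)$ satisfies*
$$U(a;c)\le l\,\alpha_w\,H(c).$$
*Hence the chain decodes for every $N$ whenever $l\alpha_wH(c)<\Delta E(c)$.*

Section 7 shows that $\alpha_w\le\eta_w$ and that part 3 of Theorem A needs only $\alpha_w\to0$. This hypothesis is strictly weaker. For independent offsets uniform on $\{1,2,4,\dots,2^{n-1}\}$, one has $\alpha_w=1/n$ but $\eta_w\ge1-1/n$.

For $(l,r)=(3,6)$, the sufficient widths compare as follows.

| Ensemble | [1, Lemma V.6] | Theorem B |
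|---|---|---|
| standard | $w>105\log q/\Delta E(c_h)$ | $w>3h/\Delta E(c_h)$ |
| improved | $w>315\log q/\Delta E(c_h)$ | $w>2+3h/\Delta E(c_h)$ |

## 3. Basic facts

Both operations in (1) are bilinear and continuous. They are commutative and associative because the two vector products are. They map $\mathcal X\times\mathcal X$ to $\mathcal X$: the total masses are $1$, and an affine permutation $\sigma$ with linear part $\sigma_0$ satisfies $\sigma(uv)=(\sigma u)(\sigma v)$ and $\sigma(u*v)=(\sigma u)*(\sigma_0v)$. Directly from (1),
$$x\circledast\Delta_0=x,\qquad x\circledast\Delta_\infty=\Delta_\infty,\qquad x\boxplus\Delta_\infty=x.$$

Following Blackwell [11], write $x\le x'$ if $x[\phi]\le x'[\phi]$ for every continuous concave $\phi$ on $S$. Profiles are ordered coordinatewise. This relation is preserved by limits and mixtures. It is also preserved by both operations, because $u\mapsto\phi(uv)$ and $u\mapsto\phi(u*v)$ are concave when $\phi$ is. Jensen's inequality gives $\Delta_\infty\le x\le\Delta_0$.

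If $x'$ is degraded from $x$, their posteriors satisfy $\mathbb E[u\mid u']=u'$, so $x\le x'$ by Jensen's inequality. We do not need the converse.

**Lemma 1.** *Monotone sequences in $\mathcal X$ converge, and $h\mapsto c_h$ is continuous. If $x\le x'$ and $x\ne x'$, then $H(x)<H(x')$ and $B(x)<B(x')$.*

*Proof.* At an interior point of $S$, and in a direction $e$ with $\sum_k e_k=0$,
$$\partial_e^2\phi_H=-\sum_k\frac{e_k^2}{u_k},\qquad (q-1)\,\partial_e^2\phi_B=-\frac14\sum_{j,k}\sqrt{u_ju_k}\Big(\frac{e_j}{u_j}-\frac{e_k}{u_k}\Big)^2\le-\frac12\sum_k\frac{e_k^2}{u_k}.$$
The inequality uses $\sqrt{u_ju_k}\ge u_ju_k$. Since $\sum_k e_k^2/u_k\ge\|e\|^2$, for each polynomial $P$ there is a constant $M_P$ making $M_P\phi_H\pm P$ and $M_P\phi_B\pm P$ concave on $S$. Thus $x\le x'$ implies
$$|x'[P]-x[P]|\le M_P\min\{H(x')-H(x),\;B(x')-B(x)\}.$$
All the claims follow, because polynomials are dense in $C(S)$, $\mathcal X$ is compact, and $H$ converges along any monotone sequence. ∎

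The map $T_\Lambda$ is coordinatewise continuous, and it is monotone in $\mathbf x$, $c$ and $\Lambda$. Its iterates from the constant profile $\Delta_0$ therefore decrease to a fixed point $\mathbf x^\Lambda$. By induction on the iterates, $\mathbf x^\Lambda$ dominates every fixed point and is nondecreasing in $c$ and $\Lambda$. In particular, the chain decodes exactly when $\mathbf x^{\{1,\dots,N\}}$ is identically $\Delta_\infty$. Failure to decode persists when $h$ or $N$ increases.

Define the symmetric form
$$\langle x,y\rangle=H(x\circledast y),$$
extended bilinearly to differences. For erasure channels it is $\log q$ times the product of the erasure probabilities. We have $\langle\Delta_\infty,\cdot\rangle=0$, and $\langle x,y'-y\rangle\ge0$ when $x\in\mathcal X$ and $y\le y'$.

**Lemma 2.** *For $x,x',y,y'\in\mathcal X$,*
$$H(x\boxplus y)=H(x)+H(y)-\langle x,y\rangle,\tag{3}$$
$$\langle x'-x,\;y'-y\rangle\ge0\quad\text{if }x\le x'\text{ and }y\le y',\text{ or if }x\ge x'\text{ and }y\ge y'.\tag{4}$$

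*Proof.* Let $\kappa(u,v)=(u\cdot v)\log(u\cdot v)$. The homogeneous extension of $\phi_H$ satisfies
$$\phi_H(uv)=-\sum_kv_ku_k\log u_k-\sum_ku_kv_k\log v_k+\kappa(u,v).$$
Integrating gives
$$\langle x,y\rangle=H(x)+H(y)+q\iint\kappa\,dx\,dy.\tag{5}$$
By invariance, $H(z)=-q\,z[u_0\log u_0]$ for all $z\in\mathcal X$. Since $(u*v)_0=\sum_ku_kv_{-k}$ and $y$ is invariant under $k\mapsto-k$, we get $H(x\boxplus y)=-q\iint\kappa\,dx\,dy$. This proves (3).

For (4) it suffices to treat $x\le x'$ and $y\le y'$. By (5), the left side equals $q\,(x'-x)[\psi]$, where $\psi(u)=\int\kappa(u,v)\,(y'-y)(dv)$ is continuous on $S$. At interior points $u$,
$$\partial_e^2\psi(u)=\int\frac{(e\cdot v)^2}{u\cdot v}\,(y'-y)(dv)\le0,$$
because the integrand is continuous and convex in $v$. So $\psi$ is concave, and $(x'-x)[\psi]\ge0$. ∎

## 4. Two tangent inequalities

For a profile $\mathbf x$, put
$$V_j(\mathbf x)=\mathbb E\,H(c\circledast y_{j+J_1}\circledast\cdots\circledast y_{j+J_l}).$$
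Both parts of the next lemma are proved by changing one factor of a product at a time.

**Lemma 3.** *(a) If $x\le x'$ or $x\ge x'$, then*
$$A(x')-A(x)\le\langle x',\,g(x')-g(x)\rangle .$$
*(b) If $\mathbf x\le\mathbf x'$ or $\mathbf x\ge\mathbf x'$, then*
$$\sum_{j\in\Lambda}\big(V_j(\mathbf x')-V_j(\mathbf x)\big)\ge l\sum_{i\in\mathbb Z}\big\langle(T_\Lambda\mathbf x)_i,\;y_i'-y_i\big\rangle .$$

*Proof.* (a) By (3),
$$A(x)=\langle x,g(x)\rangle-H(x)+\tfrac1rH(x^{\boxplus r}).$$
Let $z_k$ be the $\boxplus$-product of $k$ copies of $x'$ and $r-1-k$ copies of $x$. Then
$$(x')^{\boxplus r}-x^{\boxplus r}=\sum_{k=0}^{r-1}(x'-x)\boxplus z_k .$$
Each $z_k$ lies on the same side of $g(x)$ as $x'$ does of $x$. So (3) and (4) give
$$H\big((x'-x)\boxplus z_k\big)=H(x')-H(x)-\langle x'-x,z_k\rangle\le H(x')-H(x)-\langle x'-x,g(x)\rangle .$$
Averaging over $k$, we obtain
$$A(x')-A(x)\le\langle x',g(x')\rangle-\langle x,g(x)\rangle-\langle x'-x,g(x)\rangle=\langle x',g(x')-g(x)\rangle .$$

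(b) Put $d_i=y_i'-y_i$, and fix $j\in\Lambda$ and $J$. Replace the factors $y_{j+J_p}$ by $y'_{j+J_p}$ one at a time. Step $p$ changes the entropy by $\langle z,d_{j+J_p}\rangle$, where $z$ is the product of $c$ and the other $l-1$ factors, some of them already primed. By (4), removing the primes from $z$ cannot increase this quantity. Exchangeability now gives
$$V_j(\mathbf x')-V_j(\mathbf x)\ge l\,\mathbb E\langle m_j,d_{j+J_1}\rangle .$$
The right side vanishes for $j\notin\Lambda$. Sum over $j$, substitute $i=j+J_1$, and use (2). All terms have the same sign, so the sums are defined and may be rearranged. ∎

## 5. Proof of Theorem B

**Step 1: the half-line.** Let $\Lambda=\{1,2,\dots\}$ and $\mathbf x=\mathbf x^\Lambda$. The finite chain fails to decode, so $\mathbf x$ is not identically $\Delta_\infty$.

If a profile is nondecreasing in $i$, then $m_j$ in (2) is nondecreasing in $j$, so the updated profile is nondecreasing too. Hence $\mathbf x$ is nondecreasing. It equals $\Delta_\infty$ for $i\le0$, and by Lemma 1 it increases to some $a\ne\Delta_\infty$ as $i\to\infty$.

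Put $b=g(a)$. For every value of $J$, the sequence $m_j$ increases from $\Delta_\infty$ to $c\circledast b^{\circledast(l-1)}$. Letting $i\to\infty$ in $x_i=\mathbb E\,m_{i-J_1}$ shows that this limit is $a$. Thus $a\in\mathcal F(c)$.

**Step 2: two telescoping sums.** Put $d_i=y_{i+1}-y_i$. Then $\sum_i\langle a,d_i\rangle=\langle a,b\rangle$, and this convergent nonnegative series dominates every series of pairings with $d_i$ below.

Sum Lemma 3(a) over the pairs $x_i\le x_{i+1}$. Since $A(\Delta_\infty)=0$,
$$A(a)\le\sum_i\langle x_{i+1},d_i\rangle .$$
Next apply Lemma 3(b) with $x_i'=x_{i+1}$. Since $V_j(\mathbf x')=V_{j+1}(\mathbf x)$, its left side telescopes to $H(c\circledast b^{\circledast l})-V_1(\mathbf x)$. As $V_1\ge0$ and $T_\Lambda\mathbf x=\mathbf x$,
$$H(c\circledast b^{\circledast l})\ge l\sum_i\langle x_i,d_i\rangle .$$
Together these give
$$U(a;c)\le l\sum_i\langle x_{i+1}-x_i,\;d_i\rangle .\tag{6}$$

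**Step 3: the steps are small.** The $m_j$ depend on $J$ only through $J_2,\dots,J_l$. Therefore
$$\langle x_{i+1}-x_i,d_i\rangle=\mathbb E\sum_{k\in\mathbb Z}\Pr(J_1=k\mid J_2,\dots,J_l)\,\langle m_{i+1-k}-m_{i-k},\;d_i\rangle .$$
By (4), the pairings on the right are nonnegative. Their sum over $k$ telescopes to $\langle a,d_i\rangle$. Bounding each conditional probability by the largest one gives
$$\langle x_{i+1}-x_i,d_i\rangle\le\alpha_w\langle a,d_i\rangle .$$
Insert this in (6):
$$U(a;c)\le l\alpha_w\langle a,b\rangle=l\alpha_wH(c\circledast b^{\circledast l})\le l\alpha_wH(c).\qquad∎$$

## 6. The converse

Define
$$U_N(\mathbf x)=l\sum_{i=1}^KA(x_i)-\sum_{j=1}^NV_j(\mathbf x).$$
This vanishes at the constant profile $\Delta_\infty$.

**Lemma 4.** *If $T_N\mathbf x\le\mathbf x$ or $T_N\mathbf x\ge\mathbf x$, the iterates of $T_N$ from $\mathbf x$ converge monotonically to a fixed point $\mathbf x^*$ with $U_N(\mathbf x^*)\le U_N(\mathbf x)$. The same holds for $T$ and $U$.*

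*Proof.* Let $\mathbf x'=T_N\mathbf x$, so that $x_i'=\Delta_\infty$ outside $\{1,\dots,K\}$. The two parts of Lemma 3 give
$$l\sum_{i=1}^K\big(A(x_i')-A(x_i)\big)\le l\sum_{i=1}^K\langle x_i',y_i'-y_i\rangle\le\sum_{j=1}^N\big(V_j(\mathbf x')-V_j(\mathbf x)\big).$$
Thus $U_N(\mathbf x')\le U_N(\mathbf x)$. Iterate, and pass to the limit by Lemma 1. The uncoupled statement is the case $N=w=1$. ∎

Suppose that $c'\le c$ and $a\in\mathcal F(c')$. For the channel $c$ we have $a\le T(a)$, so the iterates from $a$ increase to a point of $\mathcal F(c)$. Lemma 4 and the definition of $U$ give
$$\Delta E(c)\le U(a;c)\le U(a;c').\tag{7}$$
Hence $\Delta E(c_h)$ is nonincreasing in $h$. In particular, it is positive for $h<h^{\rm FP}$.

**Lemma 5.** *Suppose that $c'$ is stable, $\mathcal F(c')\ne\varnothing$, $c'\le c$ and $c'\ne c$. Then $\Delta E(c)<\Delta E(c')$.*

*Proof.* By (1), $B(x)=q\,x[\sqrt{u_0u_1}]$ is multiplicative under $\circledast$. The quantity
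$$1+(q-1)B(x)=x\Big[\Big(\sum_k\sqrt{u_k}\Big)^2\Big]$$
is submultiplicative under $\boxplus$, because $\sum_k\sqrt{(u*v)_k}\le\sum_{j,k}\sqrt{u_jv_k}$. So for $a\in\mathcal F(c')$, the number $\beta=B(a)>0$ satisfies
$$\beta=B(c')B(g(a))^{l-1}\le B(c')\left(\frac{(1+(q-1)\beta)^{r-1}-1}{q-1}\right)^{l-1}.\tag{8}$$
The right side is $B(c')\big((r-1)\beta+O(\beta^2)\big)^{l-1}$. By stability, this is less than $\beta$ for all small $\beta>0$. Hence $B$ is bounded away from $0$ on $\mathcal F(c')$, and $\mathcal F(c')$ is compact.

Choose $a\in\mathcal F(c')$ with $U(a;c')=\Delta E(c')$, and put $z=g(a)^{\circledast l}$. The equality in (8) shows that $B(z)>0$, and Lemma 1 gives $B(c')<B(c)$. By multiplicativity, $c'\circledast z\ne c\circledast z$. Lemma 1 now gives $H(c'\circledast z)<H(c\circledast z)$, so the second inequality in (7) is strict. ∎

*Proof of Theorem A, part 2.* By continuity, choose $h'\in(h^{\rm FP},h)$ with $c_{h'}$ stable. Then $\Delta E(c_{h'})\le0$, so $\Delta E(c_h)<0$ by Lemma 5. Take $a\in\mathcal F(c_h)$ with $U(a;c_h)<0$, and let $\mathbf a$ be the constant profile $a$. Then $T_N\mathbf a\le T_{\mathbb Z}\mathbf a=\mathbf a$, and
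$$U_N(\mathbf a)=N\,U(a;c_h)+(w-1)\,lA(a)<0$$
for all large $N$. By Lemma 4, $T_N$ has a fixed point with $U_N<0$. This fixed point is not the constant profile $\Delta_\infty$. ∎

## 7. The rest of Theorem A

We first show that $\alpha_w\le\eta_w$. Let $f\ge0$ be a finitely supported function on $\mathbb Z$, and let $s\ge1$. For every $k$,
$$f(k)=\sum_{n\ge0}\big(f(k-ns)-f(k-ns-s)\big)\le\sum_{j\in\mathbb Z}\big(f(j)-f(j-s)\big)_+ .$$
Apply this to $f=\pi_w(\cdot,j_2,\dots,j_l)$, maximize over $k$, and sum over $j_2,\dots,j_l$. The left side becomes $\alpha_w$. The right side becomes the total variation distance between $\pi_w$ and its shift by $s$. Minimizing over $s$ proves the claim.

*Proof of part 1.* Positivity of $\Delta E(c_h)$ was shown after (7). If $(l,r)\ne(2,2)$, then $(r-1)(l(r-1)-1)\ge2$, so
$$l\alpha_wh\le l\eta_w\log q\le\tfrac12C\eta_w<\Delta E(c_h),$$
and Theorem B applies.

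If $l=r=2$, every fixed point satisfies $a=c_h\circledast a$, and (3) gives
$$U(a;c_h)=2H(a)-H(a\boxplus a)-\langle a,a\rangle=0.$$
So $\Delta E(c_h)>0$ forces $\mathcal F(c_h)=\varnothing$, and Theorem B applies again. ∎

*Proof of part 3.* Monotonicity in $N$ was noted in Section 3, so $\theta_w=\lim_Nh^{\rm BP}(w,N)$ exists. Assume only that $\alpha_w\to0$. For each $h<h^{\rm FP}$ we have $\Delta E(c_h)>0$, so Theorem B gives $\theta_w\ge h$ for all large $w$. If $h^{\rm FP}<\log q$, part 2 gives $\theta_w\le h^{\rm FP}$ for every $w$. If $h^{\rm FP}=\log q$, this bound is automatic. Hence $\theta_w\to h^{\rm FP}$.

Finally, given $J_2,\dots,J_l$, the offset $J_1$ is uniform on $w$ values in the standard ensemble and on $w-l+1$ values in the improved ensemble. Thus
$$\alpha_w=\frac1w\quad\text{(standard)},\qquad\alpha_w=\frac1{w-l+1}\le\frac lw\quad\text{(improved)}.$$
Both tend to $0$, and stability is automatic for $l\ge3$. Using $1/w$ and $l/w$ in place of $\eta_w$ in the proof of part 1 also recovers the explicit widths of [1, Lemma V.6]. ∎

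## References

[1] J. Lyu and G. He, *SC-LDPC codes over $\mathbb F_q$: minimum distance, decoding analysis and threshold saturation*, arXiv:2512.24232.

[2] S. Kudekar, T. Richardson and R. Urbanke, *Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC*, IEEE Trans. Inf. Theory 57 (2011), 803–834.

[3] S. Kudekar, T. Richardson and R. Urbanke, *Spatially coupled ensembles universally achieve capacity under belief propagation*, IEEE Trans. Inf. Theory 59 (2013), 7761–7813.

[4] A. Yedla, Y.-Y. Jian, P. S. Nguyen and H. D. Pfister, *A simple proof of Maxwell saturation for coupled scalar recursions*, IEEE Trans. Inf. Theory 60 (2014), 6943–6965.

[5] S. Kumar, A. J. Young, N. Macris and H. D. Pfister, *Threshold saturation for spatially coupled LDPC and LDGM codes on BMS channels*, IEEE Trans. Inf. Theory 60 (2014), 7389–7415.

[6] S. Kudekar, T. Richardson and R. Urbanke, *Wave-like solutions of general 1-D spatially coupled systems*, IEEE Trans. Inf. Theory 61 (2015); arXiv:1208.5273.

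[7] K. Kasai, *Threshold saturation from a bounded region in multidimensional spatially coupled codes over the BEC*, arXiv:2609.24568.

[8] K. Kasai, *Spatially coupled MacKay–Neal codes achieve capacity on BMS channels at fixed degrees*, arXiv:2609.15526.

[9] T. Richardson and R. Urbanke, *Modern Coding Theory*, Cambridge University Press, 2008.

[10] C. Méasson, A. Montanari, T. Richardson and R. Urbanke, *The generalized area theorem and some of its consequences*, IEEE Trans. Inf. Theory 55 (2009), 4793–4821.

[11] D. Blackwell, *Equivalent comparisons of experiments*, Ann. Math. Statist. 24 (1953), 265–272.
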